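\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\dbr}[1]{\partial_{\overline{#1}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ep}{\epsilon}
\newcommand{\so}{\mathcal{O}}
\newcommand{\oR}{\mathcal{O}_R}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\sa}{\mathcal{A}}
\newcommand{\se}{\mathcal{E}}
\newcommand{\shf}{\mathcal{F}}
\newcommand{\shg}{\mathcal{G}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof}]}
{\hfill$\Box$\end{trivlist}}
\numberwithin{equation}{section}

\begin{document}

\centerline{\bf A SHORT PROOF OF THE}
\centerline{\bf COMPLEX FROBENIUS THEOREM FOR SHEAVES}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

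In \cite{KM}, Koszul and Malgrange showed that a smooth complex vector bundle
with an integrable $\dbar$ operator has local holomorphic frames. Weinkove
\cite{We}, acting on a proposal of Siu, proved an analogue for subsheaves of a
holomorphic bundle that need not be locally free. With this `complex Frobenius
theorem' he established the coherence of a multiplier ideal sheaf attached to
Donaldson's heat flow, and so constructed the destabilizing subsheaf in the
Hermitian-Einstein problem on algebraic surfaces. We give a short proof of the
complex Frobenius theorem, covering the real analytic and smooth cases together.

Fix a complex manifold $X$ of dimension $n$ and a holomorphic vector bundle $E$
of rank $r$ on it. Write $\so$ for the structure sheaf and $\se$ for the sheaf of
holomorphic sections of $E$. Throughout, $\sa$ is either the sheaf $\oR$ of
complex-valued real analytic functions or the sheaf $\Ci$ of complex-valued smooth
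functions, and $T^{0,1}$ is the sheaf of $(0,1)$ forms with coefficients in $\sa$.
The following is Theorem 1 of \cite{We}.

\begin{theorem} \label{main}
Let $\shm \subseteq \se \otimes_{\so} \sa$ be a subsheaf of $\sa$-modules. Assume
that
\begin{enumerate}
\item[(i)] if $\sa = \oR$, then $\shm$ is locally finitely generated; if
$\sa = \Ci$, then near each point there is an exact sequence, possibly of infinite
length,
$$\cdots \longrightarrow \sa^{d_2} \longrightarrow \sa^{d_1} \longrightarrow
\sa^{d_0} \longrightarrow \shm \longrightarrow 0, \qquad 0 \le d_i < \infty;$$
\item[(ii)] $\dbar \shm \subseteq \shm \otimes T^{0,1}$.
\end{enumerate}
Then finitely many holomorphic sections of $E$ generate $\shm$ near any given
point, the $\so$-module $\shf = \ker \dbar|_{\shm} \subseteq \se$ is coherent, and
multiplication is an isomorphism
\begin{equation} \label{tensor}
\shf \otimes_{\so} \sa \cong \shm.
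\end{equation}
\end{theorem}

The difficulty lies in the smooth case. One can lift $\dbar$ from $\shm$ to a
free sheaf mapping onto it, but the lift is integrable only modulo the relations
among the generators. In \cite{We} the generators are made holomorphic in one
variable after another, as in the usual proof for bundles
(\cite{DoKr}, section 2.2.2). At each stage the connection matrix has to be made
holomorphic in the earlier variables. This takes a second induction, over sheaves
of relations, which in turn calls on the first. Coherence and (\ref{tensor}) are
then deduced from Malgrange's theorem \cite{Ma} that $\Ci$ is flat over $\so$, or
from a related result in \cite{Ho}.

Pali \cite{Pa} lifts $\dbar$ to a whole resolution, records the failure of
integrability in a system of higher homotopies, and removes these by a Nash-Moser
iteration. The iteration can be replaced by the local normal form for flat
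$\dbar$-superconnections of Block \cite{Bl} and Bondal and Rosly \cite{BR} (see
also \cite{BSW}), but the homotopies must still be constructed and then gauged
away. The real analytic case is easier: after complexification it also follows
from Deligne's theorem on integrable relative connections \cite{De}, as explained
in \cite{Ku}.

We take from \cite{DoKr} and \cite{We} the idea of treating one variable at a
time, and from \cite{Pa} the idea of making an entire resolution holomorphic. What
we add is a change of ring at each step. We lift only $\partial/\partial\ov{z}_1$
to the resolution. For a single operator there is no integrability condition, and
its kernels form a free resolution \emph{over the ring of germs holomorphic in
$z_1$}. Over that ring we lift $\partial/\partial\ov{z}_2$, and so on. Every
connection matrix is then automatically holomorphic in the earlier variables, so
neither a second induction nor higher homotopies arise. The same argument yields
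(\ref{tensor}), so no flatness theorem is needed.

The analysis reduces to one classical lemma in a single variable. We prove it
directly, without the H\"older estimates, implicit function theorem and elliptic
regularity used in \cite{We}. The outside results needed for Theorem \ref{main} are
the Cauchy integral formula, the existence theorem for holomorphic linear ordinary
differential equations, the Noetherian property of convergent power series,
Nakayama's lemma and Oka's theorem that $\so$ is coherent.

The embedding in $E$ plays almost no role, and a few more lines give Pali's
theorem \cite{Pa}.

\begin{theorem} \label{pali}
Let $\shm$ be any sheaf of $\Ci$-modules with local resolutions as in (i). Let
$\dbar : \shm \rightarrow \shm \otimes T^{0,1}$ be an additive map of sheaves
obeying the Leibniz rule and $\dbar^2=0$. Then $\shf = \ker \dbar$ is a coherent
$\so$-module and $\shf \otimes_{\so} \Ci \cong \shm$.
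\end{theorem}

Section 2 contains the whole proof of Theorem \ref{main}, and section 3 the
additions needed for Theorem \ref{pali}.

\bigskip
\noindent
{\it Notation}
\bigskip

In local coordinates, $\dbr{j} = \partial/\partial \ov{z}_j$. The maximal ideal of
$\so_y$ is $\mm_y$. A module over a commutative ring $R$ is \emph{resolvable} if
it has a resolution, of finite or infinite length, by free modules of finite rank.
If $D$ is a derivation of $R$, a \emph{$D$-connection} on an $R$-module $M$ is an
additive map $\nabla : M \rightarrow M$ with
$$\nabla(av) = (Da)v + a \nabla v, \qquad a \in R, \ v \in M.$$
Its kernel $M^{\nabla}$ is a module over the ring $\ker D$.

\section{Complex Frobenius theorem}

We prove Theorem \ref{main} in three steps. Fix $x \in X$, holomorphic coordinates
centred at $x$, and a holomorphic frame of $E$ near $x$. Let $R_p$ be the ring of
germs in $\sa_x$ annihilated by $\dbr{1}, \ldots, \dbr{p}$, so that
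$$\sa_x = R_0 \supset R_1 \supset \cdots \supset R_n = \so_x.$$
For $1 \le p \le n$, the operator $\dbr{p}$ is a derivation of $R_{p-1}$ with
kernel $R_p$.

\bigskip
\noindent
{\it Step 1.} We solve a linear equation in one variable, with parameters.

\begin{lemma} \label{solve}
For every square matrix $A$ over $R_{p-1}$ there is an invertible matrix $B$ over
$R_{p-1}$ with $\dbr{p} B = AB$. Moreover,
$\dbr{p} : R_{p-1} \rightarrow R_{p-1}$ is onto.
\end{lemma}

\begin{proof}
The second claim follows from the $1 \times 1$ case of the first, since then
$A = \dbr{p} \log B$.

Suppose that $\sa = \oR$. Then $A$ is a convergent power series in
$z_1, \ldots, z_n$ and $\ov{z}_p, \ldots, \ov{z}_n$. Regard these as independent
complex variables. Our equation is a holomorphic linear ordinary differential
equation in $\ov{z}_p$, with the other variables as holomorphic parameters. Its
solution with $B=I$ on $\ov{z}_p=0$ is a convergent power series in the same
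variables, as required.

Suppose that $\sa = \Ci$. Write $z$ for $z_p$ and $t$ for the other coordinates.
Represent $A$ by a function, holomorphic in $z_1, \ldots, z_{p-1}$, on a
neighbourhood of a closed polydisc $\{ |z| \le \rho \} \times \ov{P}$, with
operator norm $|A| \le K$ there for some $K>0$. Choose $0 < \ep < \rho$ with
$4 \ep K \le 1/3$. Let $0 \le \chi(z) \le 1$ be smooth, supported in $|z|<\ep$
and equal to $1$ near $0$, and set $a = \chi A$ on $\mathbf{C} \times P$. Let
$\mu$ be the measure $d\lambda(\zeta)/(\pi \zeta)$ on the disc $|\zeta|<2\ep$,
where $\lambda$ is Lebesgue measure. Its total variation is $4\ep$. Form the
Neumann series $B = I + \sum_{m \ge 1} B_m$, where
$$B_m(z,t) = \int a(z-\zeta_1,t)\, a(z-\zeta_1-\zeta_2,t) \cdots
a(z-\zeta_1-\cdots-\zeta_m,t) \prod_{j=1}^m d\mu(\zeta_j).$$

Choose $C_k \ge 1$ so that the derivatives of $a$ of order at most $k$ are bounded
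by $C_k K$. A derivative $\partial^{\alpha}$ of order $k$ in the real variables
underlying $(z,t)$ turns the integrand into a sum of $m^k$ products, each with at
most $k$ differentiated factors. Hence
$$|\partial^{\alpha} B_m| \le m^k C_k^k K^m (4\ep)^m \le (mC_k)^k \, 3^{-m}.$$
So the series converges uniformly with all its derivatives, and $B$ is smooth and
holomorphic in $z_1, \ldots, z_{p-1}$. The case $k=0$ gives $|B-I| \le 1/2$, so
$B$ is invertible. By construction,
$$B(z,t) = I + \int (aB)(z-\zeta,t)\, d\mu(\zeta).$$
If $|z|<\ep$ and $|\zeta| \ge 2\ep$, then $a(z-\zeta,t)=0$. For $|z|<\ep$ the
integral is therefore the convolution of $aB$ with the fundamental solution
$1/(\pi z)$ of $\partial/\partial\ov{z}$. Thus $\dbr{p}B = aB = AB$ near the
origin.
\end{proof}

\noindent
{\it Step 2.} We pass from matrices to modules.

\begin{lemma} \label{descent}
Let $D$ be a surjective derivation of a commutative ring $R$, with kernel $S$.
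Suppose that for every square matrix $A$ over $R$ there is an invertible matrix
$B$ over $R$ with $DB=AB$. If $M$ is a resolvable $R$-module with a $D$-connection
$\nabla$, then $M^{\nabla}$ is a resolvable $S$-module and multiplication
$M^{\nabla} \otimes_S R \rightarrow M$ is an isomorphism.
\end{lemma}

\begin{proof}
A $D$-connection on a free module $L = R^d$ has the form $\nabla = D - A$ for a
matrix $A$. With $B$ as in the hypothesis, $\nabla(Bv) = B\,Dv$, so $(L,\nabla)$
is isomorphic to $(R^d,D)$. In particular,
\begin{equation} \label{free}
\nabla L = L, \qquad L^{\nabla} \cong S^d, \qquad L^{\nabla} \otimes_S R = L.
\end{equation}

Now take a resolution by free modules of finite rank,
$$\cdots \stackrel{\delta}{\longrightarrow} L_1
\stackrel{\delta}{\longrightarrow} L_0
\stackrel{\delta}{\longrightarrow} L_{-1} = M
\stackrel{\delta}{\longrightarrow} 0.$$
We give $L_0, L_1, \ldots$ in turn $D$-connections commuting with $\delta$. Once
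$L_{i-1}$ has one, it preserves $\ker \delta|_{L_{i-1}} = \delta L_i$. So for each
basis vector $e$ of $L_i$ we can choose $\nabla e \in L_i$ with
$\delta \nabla e = \nabla \delta e$, and extend by the Leibniz rule.

We claim that the complex
\begin{equation} \label{kernels}
\cdots \longrightarrow L_1^{\nabla} \longrightarrow L_0^{\nabla}
\longrightarrow M^{\nabla} \longrightarrow 0
\end{equation}
is exact. Let $i \ge 0$ and $u \in L_{i-1}^{\nabla}$ with $\delta u=0$. Write
$u = \delta v$ with $v \in L_i$. Then $\delta \nabla v = \nabla u = 0$, so
$\nabla v \in \delta L_{i+1}$. Since $\nabla$ maps $L_{i+1}$ onto itself,
$\nabla v = \delta \nabla w$ for some $w \in L_{i+1}$. The element $v - \delta w$
lies in $L_i^{\nabla}$ and maps to $u$, which proves the claim.

By (\ref{free}), the resolution (\ref{kernels}) shows that $M^{\nabla}$ is
resolvable. Since the tensor product is right exact, it also gives
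$$M^{\nabla} \otimes_S R
= \mathrm{coker}\,(L_1^{\nabla} \otimes_S R \rightarrow L_0^{\nabla} \otimes_S R)
= \mathrm{coker}\,(L_1 \rightarrow L_0) = M.$$
\end{proof}

\noindent
{\it Step 3.} We apply Lemma \ref{descent} once for each variable. Put
$M_p = \shm_x \cap (R_p)^r$, so that $M_0 = \shm_x$ and $M_n = \shf_x$. The
$R_0$-module $M_0$ is resolvable. In the smooth case this is hypothesis
\emph{(i)}, and in the real analytic case it holds because
$R_0 = \mathbf{C}\{z,\ov{z}\}$ is Noetherian. By \emph{(ii)}, the operator
$\dbr{p}$ preserves the $R_{p-1}$-module $M_{p-1}$, on which it is a
$\dbr{p}$-connection with kernel $M_p$. The two lemmas show, for
$p = 1, \ldots, n$ in turn, that $M_p$ is resolvable over $R_p$ and that
$M_p \otimes_{R_p} R_{p-1} \cong M_{p-1}$. Hence $\shf_x$ is finitely generated
and
$$\shf_x \otimes_{\so_x} \sa_x \cong \shm_x.$$
As $x$ was arbitrary, this proves (\ref{tensor}).

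Choose sections $g_1, \ldots, g_q$ of $\shf$ near $x$ which generate $\shf_x$.
They generate $\shm_x$ over $\sa_x$. Since $\shm$ is locally finitely generated,
these holomorphic sections generate $\shm_y$ for all $y$ near $x$.

For such $y$, consider the finitely generated module
$Q = \shf_y / \sum_j \so_y g_j$. By (\ref{tensor}),
$Q \otimes_{\so_y} \sa_y = 0$. Tensoring with $\mathbf{C}$ through the evaluation
map $\sa_y \rightarrow \mathbf{C}$ gives $Q/\mm_y Q=0$, so $Q=0$ by Nakayama's
lemma. Thus $\shf$ is a locally finitely generated subsheaf of $\se$, and is
coherent by Oka's theorem. This proves Theorem \ref{main}. \hfill $\Box$

\section{Sheaves with a $\dbar$ operator}

We turn to Theorem \ref{pali}. In coordinates, write
$\dbar s = \sum_j \nabla_j s \otimes d\ov{z}_j$. Each $\nabla_j$ is a
$\dbr{j}$-connection, and $\dbar^2=0$ says that they commute. The first paragraph
of Step 3 therefore applies with
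$$M_p = \{ s \in \shm_x \ | \ \nabla_1 s = \cdots = \nabla_p s = 0 \}.$$
It shows that every stalk of $\shf$ is resolvable and that
$\shf \otimes_{\so} \Ci \cong \shm$.

To prove coherence, fix $x$ and extend the generators and relations of a finite
presentation of $\shf_x$ to a neighbourhood. This gives a coherent sheaf $\shg$
and a map $\phi : \shg \rightarrow \shf$ which is bijective at $x$. The induced
map $\shg \otimes_{\so} \Ci \rightarrow \shm$ is a map of finitely presented
sheaves which is bijective at $x$, and hence at all $y$ near $x$. For such $y$,
Nakayama's lemma shows as in Step 3 that $\phi_y$ is onto.

For injectivity we use a standard Taylor series argument. If $\phi_y(s)=0$, then
$s \otimes 1=0$ in $\shg_y \otimes_{\so_y} \Ci_y$. Keeping only the holomorphic
terms of the Taylor series at $y$ defines a homomorphism of $\so_y$-algebras
$\Ci_y \rightarrow \so_y/\mm_y^k$ for each $k$. Hence
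$s \in \bigcap_k \mm_y^k \shg_y$, which is zero by Krull's intersection theorem.
So $\shf \cong \shg$ near $x$, and Theorem \ref{pali} follows. \hfill $\Box$

\bigskip

We remark that allowing resolutions of infinite length does not make Theorem
\ref{pali} more general than the statement in \cite{Pa}, where the length is
finite. The Koszul complex of the $2n$ real coordinates resolves $\mathbf{C}$ over
$\Ci_x$. The $2n$-th syzygy sheaf $\mathcal{K}$ of a resolution as in \emph{(i)}
therefore has
$\mathrm{Tor}_1(\mathcal{K}_x,\mathbf{C}) =
\mathrm{Tor}_{2n+1}(\shm_x,\mathbf{C}) = 0$. Being finitely presented, it is free
near $x$.

\end{document}
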